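# A Berry–Esseen theorem for large portfolio losses under fast mean-reverting volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Kolliopoulos proved that the loss at a fixed date of an infinite portfolio of defaultable stochastic volatility assets converges in law as the mean-reversion time $\epsilon$ tends to zero. They assumed uncorrelated systemic noises, identical volatility coefficients and a bounded volatility function, and obtained no rate. We remove these three assumptions and prove convergence of the whole loss process. The limit can require infinitely many common factors. Our main result is that, under mixing and nondegeneracy conditions, the error in Kolmogorov distance is $O(\sqrt\epsilon\,\log^C(1/\epsilon))$. The exponent $1/2$ is optimal.

## 1. Introduction

### 1.1 The model

As in [HK], the distance to default of name $i\ge1$ satisfies

$$dX^i_t=\big(r_i-\tfrac12(H^i_t)^2\big)dt+H^i_t\Big(\rho_i\,dW^0_t+\sqrt{1-\rho_i^2}\,dW^i_t\Big),\qquad H^i_t=h(\sigma^i_t),$$

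$$d\sigma^i_t=\frac{\kappa_i}{\epsilon}(\theta_i-\sigma^i_t)\,dt+\frac{v_i}{\sqrt\epsilon}\,g(\sigma^i_t)\Big(\rho_i'\,dB^0_t+\sqrt{1-\rho_i'^2}\,dB^i_t\Big).\tag{1}$$

The Brownian motions are independent, except that $W^0$ and $B^0$ have correlation $\rho_0\in[-1,1]$, called $\rho_3$ in [HK]. The *types* $c_i=(r_i,\rho_i,\rho_i',\kappa_i,\theta_i,v_i)$ are i.i.d. with law $\nu$, and $\rho_i,\rho_i'\in[0,1)$. The initial values $(X_0^i,\sigma_0^i)$ are i.i.d. given a $\sigma$-field $\mathcal G$, with $X_0^i>0$. The Brownian motions, the types, and the initial values together with $\mathcal G$ form three independent families. We assume that (1) has a unique strong solution.

Let $\mathcal F_t$ be generated by $\mathcal G$, the types, the initial values and the Brownian motions up to time $t$. Fix $T>0$. We do not stop $X^i$ at zero. The conditional law of a name and the portfolio loss are

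$$\mu^\epsilon=\operatorname{Law}\big((X^1_t)_{t\le T}\mid\mathcal G,W^0,B^0\big),\qquad L^\epsilon_t=\mu^\epsilon\Big(w:\min_{s\le t}w_s\le0\Big).$$

### 1.2 Previous results

The main theorem of [HK], Theorem 2.4, states that $\mu^\epsilon(\min_{s\le t}w_s>0,\ w_t\le U)$ converges in law, for fixed $t$ and $U\in(0,\infty]$, to its analogue in a one-factor constant-volatility model. It assumes that:

- $\rho_0=0$;
- $(\kappa_i,\theta_i,v_i,\rho'_i)$ is the same deterministic vector for every name;
- $h$ is bounded;
- pairs of volatilities are positive recurrent.

No rate is given. In the *small vol-of-vol regime*, where $v_i/\sqrt\epsilon$ in (1) is replaced by $v_i$, [HK, Corollary 3.3] gives the rate $\epsilon^{1/3}$ for the distribution function of the loss. That bound is integrated over time and assumes a bounded density.

To my knowledge these remain the best results for this problem. The paper [HK2] allows $\rho_0\ne0$, but concerns well-posedness at fixed $\epsilon$. Cozma and Reisinger [CR] study the limit heuristically and numerically, with default tested only at maturity. Perturbation expansions for first-passage models are given in [FSS] for one name and in [FWZ] for a fixed number of names. Quantitative homogenization of filters [INPY] involves no absorbing boundary. High-dimensional martingale limit theorems such as [BO, SS] concern terminal values rather than running minima.

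### 1.3 Results

For convergence we assume only that two ergodic averages exist.

**(E)** There are measurable functions $a>0$ and $Q$ such that, for each $t\le T$, in probability,
$$\int_0^t(H^1_s)^2ds\to t\,a(c_1),\qquad\int_0^tH^1_sH^2_s\,ds\to t\,Q(c_1,c_2).$$

These limits exist under the positive recurrence property of [HK] whenever $h$ is square integrable for the stationary laws.

**Lemma 1.** *Under (E) there is a measurable $\ell^2$-valued map $\xi=(\xi_k)_{k\ge0}$ such that, almost everywhere,*
$$Q(c,\tilde c)=\langle\xi(c),\xi(\tilde c)\rangle,\qquad\|\xi(c)\|^2\le a(c).$$
*If also $\int_0^tH^1_sds\to t\,\bar h(c_1)$ in probability, one can take $\xi_0=\bar h$.*

Take new independent Brownian motions $Z^k$ and $\beta^i$. Put $a_i=a(c_i)$ and $\gamma_i^2=a_i-\rho_i^2\|\xi(c_i)\|^2\ge(1-\rho_i^2)a_i$. The limit model is

$$\bar X^i_t=X^i_0+\big(r_i-\tfrac12a_i\big)t+\rho_i\sum_{k\ge0}\xi_k(c_i)Z^k_t+\gamma_i\beta^i_t .$$

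Let $\bar\mu=\operatorname{Law}(\bar X^1\mid\mathcal G,Z)$, and let $\bar L$ be its loss process.

**Theorem A.** *Assume (E). As $\epsilon\to0$, $\mu^\epsilon$ converges in law to $\bar\mu$ as a random probability measure on $C[0,T]$. The process $\bar L$ is continuous, and $L^\epsilon\to\bar L$ in law in $D[0,T]$. The quantities $\mu^\epsilon(\min_{s\le t}w_s>0,\ w_t\le U)$, $0<t\le T$, converge in law to their analogues for $\bar\mu$.*

For identical volatility coefficients, $\xi$ can be taken to be the scalar $\sqrt Q$, which gives the limit in [HK].

For the rate, call a random variable *tame* if, for some $K$, its $L^p$ norm is at most $Kp^K$ for all $p\ge2$. Put
$$F^i=H^i-\bar h(c_i),\qquad F^{ii}=(H^i)^2-a(c_i),\qquad F^{ij}=H^iH^j-Q(c_i,c_j)\quad(i\ne j).$$
We assume the following for some measurable $\bar h,a,Q$ and some $K$, all independent of $\epsilon$.

**(M)** Each of these processes $F$ satisfies
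$$\big\|\mathbb E[F_t\mid\mathcal F_s]\big\|_p\le Kp^K\frac{\epsilon}{\epsilon+t-s},\qquad0\le s\le t\le T,\quad p\ge2.$$

**(N)** $|\rho_0|<1$. Almost surely $|r_1|\le K$, and $\rho_1$, $1-\rho_1$, $\bar h(c_1)$, $a(c_1)$ lie in $[1/K,K]$. The variables $X_0^1$ and $1/X_0^1$ are tame.

**Theorem B (main theorem).** *Assume (M) and (N). There is $C<\infty$ such that, for $0<\epsilon\le1/e$,*
$$\sup_{x\in\mathbb R}\big|\mathbb P(L^\epsilon_T\le x)-\mathbb P(\bar L_T\le x)\big|\le C\sqrt\epsilon\,\log^C(1/\epsilon).$$

The same rate follows for every payoff of bounded variation, including tranche payoffs. No density is assumed, either for the initial values or for $\bar L_T$.

**Theorem C (optimality).** *Take the Heston model $g(y)=h(y)=\sqrt{|y|}$ with $r_i=0$, $\kappa_i=\theta_i=v_i=\sigma_0^i=1$, $X_0^i=x>0$, constants $\rho_i=\rho$ and $\rho'_i=\rho'$ in $(0,1)$, and $|\rho_0|<1$. Then (M) and (N) hold, and*
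$$\mathbb EL_T^\epsilon-\mathbb E\bar L_T=\sqrt\epsilon\;\rho\rho'\rho_0\Big(\frac T2-x\Big)\frac{x\,e^{-(x-T/2)^2/(2T)}}{\sqrt{2\pi T^3}}+o(\sqrt\epsilon).$$

Losses lie in $[0,1]$, so the Kolmogorov distance is at least the absolute difference of the means. Thus the exponent in Theorem B cannot be improved for any $\rho_0\neq0$. One-name corrections of this kind go back to [FSS]; we give a short direct proof. We do not determine whether the logarithm is needed, or whether a faster rate holds when $\rho_0=0$.

The hypotheses can be checked without any relation between the coefficients of different names.

**Proposition D.** *Suppose $\kappa_1>0$ and $|g(y)-g(z)|\le C(|y-z|^{1/2}+|y-z|)$.*

1. *Given the types, every pair of volatilities has a unique invariant law with finite first moment. For bounded continuous $h$, the limits in (E) exist and are the stationary means.*
2. *Suppose also that the types are bounded, $\kappa_1$ is bounded away from $0$, $\sigma_0^1$ is tame, and $g(y)^2\le C(1+|y|)$. Then (M) holds for every $h$ satisfying, for some $\alpha\in(0,\frac12]$,*
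$$|h(y)-h(z)|\le C|y-z|^\alpha(1+|y|+|z|)^C.$$
3. *Under the assumptions of part 2, let $h\in C^2$ with $h''$ of polynomial growth. Then (M) also holds in the small vol-of-vol regime, with $\bar h=h(\theta)$, $a=h(\theta)^2$ and $Q=h(\theta)h(\tilde\theta)$.*

Part 2 covers heterogeneous Ornstein–Uhlenbeck and Heston portfolios, with no Feller condition. The proofs of Theorems A and B use (1) only through the fact that $H^i$ is a progressive functional of $(c_i,\sigma_0^i,B^0,B^i)$, the same for each $i$. Hence, under (N), part 3 raises the exponent $1/3$ of [HK, Corollary 3.3] to $1/2$ up to logarithms, at a fixed date and uniformly in the level.

**Example (infinitely many factors).** For $g=1$ and $h(y)=y$,
$$Q(c_i,c_j)=\theta_i\theta_j+\frac{\rho_i'\rho_j'v_iv_j}{\kappa_i+\kappa_j}.$$
Suppose $\kappa_1$ has no atoms and $\rho_1\rho_1'v_1\ne0$. By Cauchy's determinant formula, the cross-covariation matrix $(\rho_i\rho_jQ(c_i,c_j))_{i\le n<j\le2n}$ has rank at least $n-1$. In a model with $d$ common Brownian factors its rank is at most $d$. So $(\bar X^i)$ is not a finite-factor model.

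**Method.** We reduce the problem to $N$ names and compare their running minima by a Lindeberg replacement, losing only powers of $\log N$. Derivatives of the value function blow up near the boundary. We show that the terms we need blow up at most like the inverse distance of a single name to its running minimum, and that this singularity costs only logarithms.

The use of stable derivative envelopes follows [CCK], and smoothing by a nondegenerate Gaussian component is in the spirit of [CCKo]. We also use Gordin's martingale approximation and Krylov's idea of shifting before mollifying. The moment identity in the proof of Theorem A is the one used in [HK].

## 2. The limit theorem

**Proof of Lemma 1.** The matrix with diagonal entries $a(c_i)$ and off-diagonal entries $Q(c_i,c_j)$ is a limit of Gram matrices, so it is a.s. nonnegative definite. Put $\tilde Q(c,\tilde c)=Q(c,\tilde c)/\sqrt{a(c)a(\tilde c)}$, with $0/0=0$. The matrix with unit diagonal and off-diagonal entries $\tilde Q(c_i,c_j)$ is also nonnegative definite. In particular $|\tilde Q|\le1$, and $\tilde Q$ defines a symmetric Hilbert–Schmidt operator on $L^2(\nu)$.

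For $f\in L^2(\nu)$, test this matrix against $(s,-f(c_2)/n,\dots,-f(c_{n+1})/n)$. Take the expectation given $c_1=c$ and let $n\to\infty$. This gives
$$s^2-2s\,\tilde Qf(c)+\langle f,\tilde Qf\rangle\ge0\quad\text{for }\nu\text{-a.e. }c.$$
Taking $s=0$ shows that $\tilde Q=\sum_k\lambda_k\psi_k\otimes\psi_k$, with $\lambda_k\ge0$ and $\psi_k$ orthonormal.

Now take $s=1$ and $f=\sum_{k\le n}t_k\psi_k$. Outside one null set, the inequality holds for all rational $t_k$, hence for all real $t_k$. The choice $t_k=\psi_k(c)$ gives $\sum_k\lambda_k\psi_k(c)^2\le1$. Put $\xi_k=\sqrt{a\lambda_k}\,\psi_k$.

This argument did not need $a>0$. For the last assertion, apply it to the processes $H^i-\bar h(c_i)$ and prepend the coordinate $\bar h$. ∎

**Proof of Theorem A.** We use the martingale central limit theorem [EK, Theorem 7.1.4]: continuous local martingales in $\mathbb R^n$, started at $0$, whose brackets at each time $t$ converge in probability to $t\Sigma$ for a deterministic $\Sigma$, converge in law to Brownian motion with covariance $\Sigma$.

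Fix $n$. We have
$$\langle X^i\rangle_t=\int_0^t(H^i_s)^2ds,\qquad\langle X^i,X^j\rangle_t=\rho_i\rho_j\int_0^tH^i_sH^j_s\,ds\quad(i\ne j),$$
whatever the value of $\rho_0$. Every sequence $\epsilon\to0$ has a subsequence along which these brackets converge a.s. to those of $\bar X$ at a countable dense set of times containing $T$. By monotonicity and polarization, they then converge uniformly, and so do the drifts. Applying the theorem conditionally on $\mathcal F_0$ gives $(X^1,\dots,X^n)\Rightarrow(\bar X^1,\dots,\bar X^n)$.

The names are conditionally i.i.d. Hence, for bounded continuous $f_j$ on $C[0,T]$,
$$\mathbb E\prod_{j\le n}\mu^\epsilon(f_j)=\mathbb E\prod_{j\le n}f_j(X^j)\longrightarrow\mathbb E\prod_{j\le n}\bar\mu(f_j).$$
Along any sequence $\epsilon\to0$, the random measures $\mu^\epsilon$ are tight because their means are. These moments determine the law of a random probability measure, so $\mu^\epsilon\Rightarrow\bar\mu$. In particular, the law of $\bar\mu$ does not depend on the choice of $\xi$.

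For fixed $t>0$, the sets $\{\min_{s\le t}w_s=0\}$ and $\{w_t=U\}$ are a.s. $\bar\mu$-null. The continuous mapping theorem gives the last assertion.

The expected sum of the squared jumps of $\bar L$ is the probability that $\bar X^1$ and $\bar X^2$ default simultaneously by time $T$. This is zero, because a nondegenerate planar Brownian motion with drift does not hit the origin. So $\bar L$ is continuous.

Monotone functions converging to a continuous limit on a dense set containing the endpoints converge uniformly. Thus the map from a measure to its loss function is a.s. continuous at $\bar\mu$, and $L^\epsilon\Rightarrow\bar L$. ∎

## 3. Preliminary estimates

In Sections 3–5 we assume (M) and (N), and take $\epsilon$ small. By (M), $\mathbb E(\int_0^tF_s\,ds)^2=O(\epsilon\log(1/\epsilon))$. So (E) holds, and we take $\xi_0=\bar h$. The drifts and variances of the $\bar X^i$ are bounded, and the $\gamma_i$ are bounded below.

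**Lemma 2 (anti-concentration).** *There is $A\ge2$ such that, with $\Lambda=\log^A(1/\epsilon)$,*
$$\sup_x\mathbb P\big(|\bar L_T-x|\le e^{-\Lambda/2}\big)\le C\epsilon .$$

*Proof.* Let $\zeta=Z^0_T/\sqrt T$ and $\zeta_1=\beta^1_T/\sqrt T$. Splitting off the Brownian bridges gives
$$\bar X^1_t=X^1_0+Y_t+t(\alpha\zeta+\varsigma\zeta_1),\qquad\alpha=\frac{\rho_1\bar h(c_1)}{\sqrt T},\quad\varsigma=\frac{\gamma_1}{\sqrt T}.$$
Here $(\zeta,\zeta_1)$ is independent of $\mathcal F_0$, the two bridges and $(Z^k)_{k\ge1}$, which together determine $Y$.

The name survives if and only if
$$\alpha\zeta+\varsigma\zeta_1>\Theta:=\max_{0<t\le T}\frac{-X_0^1-Y_t}{t}.$$
The variable $Y^*=\sup_{t\le T}|Y_t|/t^{1/3}$ is tame, since the $1/3$-Hölder norm of Brownian motion has Gaussian tails. The numerator in $\Theta$ can be positive only if $t\ge(X_0^1/Y^*)^3$. Therefore
$$-\frac{X_0^1+|Y_T|}{T}\le\Theta\le\frac{(Y^*)^3}{(X_0^1)^2},$$
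and $\Theta$ is tame.

Let $\mathcal H$ be generated by $\mathcal G$, the bridge of $Z^0$, and $(Z^k)_{k\ge1}$. Write $\Phi,\varphi$ for the standard normal distribution function and density. Then $1-\bar L_T=S(\zeta)$, where
$$S(z)=\mathbb E\big[\Phi((\alpha z-\Theta)/\varsigma)\mid\mathcal H\big].$$
By Jensen's inequality,
$$S'(z)\ge C^{-1}\exp\big(-Cz^2-C\,\mathbb E[\Theta^2\mid\mathcal H]\big).$$

Put $l=\log(1/\epsilon)$. Markov's inequality with exponent $l$ gives $\mathbb E[\Theta^2\mid\mathcal H]\le l^C$ outside an event of probability $\epsilon$. In that case $S'\ge\exp(-l^{C'})$ on $[-l,l]$, for some $C'\ge1$. Since $\zeta$ is independent of $\mathcal H$, the probability in the lemma is at most $C\epsilon+2\exp(l^{C'}-\Lambda/2)$. Take $A=C'+1$. ∎

**Conventions.** Fix this $\Lambda$ and put $N=\lceil e^{2\Lambda}\rceil$. From now on, vectors are indexed by $i\le N$, minima of vectors are coordinatewise, and $|\cdot|$ is the maximum norm.

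We write $U\lesssim V$ if $U\le\Lambda^CV$ for a deterministic constant $C$. A quantity is *negligible* if it is $O(e^{-n\Lambda})$ for every $n$. Both notions are uniform in names, times and levels. A negligible quantity stays negligible when multiplied by a fixed power of $N/\epsilon$, so union bounds over names and time grids are harmless. Markov's inequality gives
$$\mathbb P\big(|U|>e\|U\|_p\big)\le e^{-\Lambda^2}\qquad\text{for }p=\Lambda^2.\tag{2}$$

Let $\ell\in(0,T/2]$ be deterministic; it will be chosen in Section 5. For $t\in[\ell,T]$ put
$$R_t=\min_{\ell\le s\le t}X_s,\qquad D_t=X_t-R_t,\qquad f_t=\min_{t\le s\le T}(\bar X_s-\bar X_t).$$

**Lemma 3.** *There are a constant $C_0$, independent of $\ell$, and an event $\Omega_0$ with negligible complement, with the following property. Put $\eta=\sqrt\epsilon\,\Lambda^{2C_0+1}$. On $\Omega_0$, for all $i\le N$ and $0\le s\le t\le T$,*
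$$\Big|\int_s^tF^i_u\,du\Big|+\Big|\int_s^tF^{ii}_u\,du\Big|\le\Lambda^{C_0}\sqrt{\epsilon(t-s+\epsilon)},\tag{3}$$
$$|X_t-X_s|\le\Lambda^{C_0}\sqrt{t-s+\epsilon},\tag{4}$$
$$\int_s^t\frac{du}{D^i_u+\eta}\lesssim\sqrt{t-s+\eta^2}\qquad(s\ge\ell).\tag{5}$$
*The bound (4) also holds for $\bar X$ outside an event whose probability given $\mathcal F_0$ is uniformly negligible.*

*Proof.* Take $p=\Lambda^2$. Fix $s<t$, and put $s_n=(s+n\epsilon)\wedge t$ and $G_n=\mathbb E[\int_{s_n}^tF_u\,du\mid\mathcal F_{s_n}]$. By (M), $\|G_n\|_p\lesssim\epsilon$. In the identity
$$\int_s^tF_u\,du=G_0+\sum_n\Big(\int_{s_n}^{s_{n+1}}F_u\,du+G_{n+1}-G_n\Big),$$
the summands are martingale differences of $L^p$ norm $\lesssim\epsilon$. Burkholder's inequality, whose constant is $O(p)$, gives $\|\int_s^tF_u\,du\|_p\lesssim\sqrt{\epsilon(t-s+\epsilon)}$. The integral of $|F|$ over an interval of length $\epsilon$ has $L^p$ norm $\lesssim\epsilon$. Now (2) and a union bound over a grid of mesh $\epsilon$ give (3).

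Since $\|H^i_u\|_{2p}\lesssim1$, the Burkholder–Davis–Gundy (BDG) inequality gives
$$\Big\|\sup_{s\le u\le t}|X^i_u-X^i_s|\Big\|_p\lesssim\sqrt{t-s}.$$
The same union bound gives (4). The same argument applies to $\bar X$ given $\mathcal F_0$.

For (5), let $\psi'(d)=\log(1+d/\eta)$. Since $\psi'(0)=0$ and $R^i$ moves only when $D^i=0$, Itô's formula gives
$$\frac12\int_s^t\frac{(H^i_u)^2}{D^i_u+\eta}\,du=\psi(D^i_t)-\psi(D^i_s)-\int_s^t\psi'(D^i_u)\,dX^i_u.\tag{6}$$
We have $0\le\psi'(d)\le\Lambda+d$. By the Hölder and BDG inequalities, the right side has $L^p$ norm $\lesssim\sqrt{t-s}$.

Partition $[\ell,T]$ into cells of equal length $\epsilon'\in[\epsilon\Lambda^{2C_0+1},2\epsilon\Lambda^{2C_0+1}]$. By (2), outside a negligible event, the left side of (6) is $\lesssim\sqrt{t-s}$ for all $i$ and all partition points $s<t$.

On each cell, (3) gives $\int(H^i_u)^2du\ge a_i\epsilon'/2$, and (4) shows that $D^i$ oscillates by at most $\eta/2$. Hence
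$$\int_{\rm cell}\frac{du}{D^i_u+\eta}\le C\int_{\rm cell}\frac{(H^i_u)^2}{D^i_u+\eta}\,du .$$
Covering $[s,t]$ by cells and using $\epsilon'\le\eta^2$ proves (5). ∎

## 4. Comparing running minima in high dimension

For a tuple $I$ of indices, let $[I]$ be its set of entries. Given $\Gamma\in C^3(\mathbb R^N)$, $\delta\in(0,1]$ and a set $S$ of one, two or three indices, put
$$J_S(m)=\sum_{\substack{I\text{ of length}\le3\\ [I]=S}}\ \sup_{|m'-m|\le\delta}|\partial_I\Gamma(m')| .$$
Call $\Gamma$ *regular* if $0\le\Gamma\le1$ and, for some deterministic $\delta\gtrsim1$,
$$\sup_m\sum_SJ_S(m)\lesssim1 .$$

**Proposition 4.** *Let $\Gamma$ be a random regular function.*

1. *If $\Gamma$ is $\mathcal F_0$-measurable, then $|\mathbb E\Gamma(X_\ell)-\mathbb E\Gamma(\bar X_\ell)|\lesssim\sqrt\epsilon$.*
2. *If $\Gamma$ is $\mathcal F_\ell$-measurable, then $|\mathbb E\Gamma(R_T-X_\ell)-\mathbb E\Gamma(f_\ell)|\lesssim\sqrt\epsilon$.*

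*The bounds depend on $\Gamma$ only through its regularity constants.*

*Proof.* We prove part 2 first. After translating $\Gamma$ by $X_\ell$, we must compare $\mathbb E\Gamma(R_T)$ with $\mathbb E\Gamma(X_\ell+f_\ell)$. Recall that $\eta\lesssim\sqrt\epsilon$.

**Step 1: a smooth value function.** Let $\chi_1,\dots,\chi_N$ be new independent variables with a smooth density $k$ supported in $[\eta,2\eta]$, with $|k|\le C\eta^{-1}$ and $|k'|\le C\eta^{-2}$. Let $\hat{\mathbb E}$ and $\hat{\mathbb P}$ integrate over $(Z,\beta,\chi)$ only. Define
$$u(t,x,y)=\hat{\mathbb E}\,\Gamma(m),\qquad m=y\wedge(x+\chi+f_t).$$
With $d=x-y$,
$$u(t,x,y)=\hat{\mathbb E}\int_{\mathbb R^N}\Gamma\big(y+(0\wedge z)\big)\prod_ik(z_i-d_i-f^i_t)\,dz .$$
Thus $u$ has bounded derivatives in $(x,y)$ up to order three, jointly continuous in $(t,x,y)$.

Let $\bar{\mathcal L}$ be the generator of $\bar X$, acting on $x$. Suppose $d_i>-\eta/2$ for all $i$. Unless $\bar X$ moves by at least $\eta/2$ during $[t,t+s]$, we have
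$$m=y\wedge(x+\bar X_{t+s}-\bar X_t+\chi+f_{t+s}).$$
For fixed $\epsilon$, the exceptional event has probability $o(s)$ as $s\downarrow0$. Therefore
$$u(t,x,y)=\hat{\mathbb E}\,u(t+s,x+\bar X_{t+s}-\bar X_t,y)+o(s).$$
So $u$ has the continuous right time derivative $-\bar{\mathcal L}u$. Hence it is $C^1$ in time, and $\partial_tu+\bar{\mathcal L}u=0$, on a neighbourhood of $\{x\ge y\}$.

We have $u(T,X_T,R_T)=\Gamma(R_T)$. Since $f_\ell\le0$,
$$|u(\ell,X_\ell,X_\ell)-\hat{\mathbb E}\Gamma(X_\ell+f_\ell)|\lesssim\eta.$$
By Itô's formula for $u(t,X_t,R_t)$, it remains to bound
$$E_1=\mathbb E\sum_i\int_\ell^T\partial_{y_i}u(t,X_t,R_t)\,dR^i_t,\qquad E_2=\sum_{i,j}\int_\ell^T\mathbb E\big[F^{ij}_t\,u^{ij}(t,X_t,R_t)\big]dt,$$
where
$$u^{ii}=\tfrac12(\partial_{x_i}^2-\partial_{x_i})u,\qquad u^{ij}=\tfrac12\rho_i\rho_j\,\partial_{x_i}\partial_{x_j}u\quad(i\ne j).$$

**Step 2: the form of the derivatives.** Work in the coordinates $(y,d)$. Let $\mathbf 1_i=\mathbf 1\{d_i+\chi_i+f^i_t<0\}$, and let $m^{(i)}$ be $m$ with its $i$th coordinate replaced by $y_i$.

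Derivatives in $y$ at fixed $d$ fall on $\Gamma$. Integrating first in $\chi_i$ gives, for $\psi\in C^1_b$,
$$\partial_{d_i}\hat{\mathbb E}\psi(m)=\hat{\mathbb E}[\partial_i\psi(m)\mathbf 1_i],$$
$$\partial_{d_i}\hat{\mathbb E}[\psi(m)\mathbf 1_i]=\hat{\mathbb E}[\partial_i\psi(m)\mathbf 1_i]-\hat{\mathbb E}\big[\psi(m^{(i)})\,k(-d_i-f^i_t)\big].$$
These formulas remain valid with extra factors that do not involve $(d_i,\chi_i)$.

A factor $k$ requires two derivatives in the same $d_i$, so at most one such factor appears up to order three. Consider a derivative of $u$ in $(x,y)$, of order at most three, involving exactly the names in $S$. It is a signed sum of boundedly many terms of the forms
$$\text{(I)}\quad\hat{\mathbb E}[\partial_I\Gamma(m)\,\Pi],\qquad\text{(II)}\quad\hat{\mathbb E}\big[\partial_I\Gamma(m^{(i)})\,\Pi\;k^{(n)}(-d_i-f^i_t)\big].$$
Here $[I]=S$, $i\in S$, $n\in\{0,1\}$, and $\Pi$ is a product of indicators $\mathbf 1_j$, with $j\ne i$ in (II). The case $n=1$ occurs only at order three.

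Note that
$$d_i+f^i_t\ge-2\eta\quad\Longrightarrow\quad|m^{(i)}-m|\le\eta .\tag{7}$$
Together with the regularity of $\Gamma$, this gives the global bounds
$$\sum_i|\partial_{y_i}u|\lesssim1,\qquad\sum_{i,j}|u^{ij}|\lesssim\eta^{-1}.\tag{8}$$

**Step 3: local bounds.** Take an equally spaced grid $\mathcal T$ of $[\ell,T]$, including the endpoints, with mesh $\lambda\gtrsim1$ so small that $\Lambda^{C_0}\sqrt{2\lambda+\epsilon}\le\delta/8$. Define
$$w_S=N^{-3}+\sum_{s',t'\in\mathcal T}\hat{\mathbb E}\,J_S\big(R_{s'}\wedge(X_{s'}+f_{t'})\big),\qquad\omega(t)=(T-t+\eta^2)^{-1/2}.$$
The random weights $w_S$ do not depend on time, and $\sum_Sw_S\lesssim1$. They will be used only in pathwise inequalities. The term $N^{-3}$ absorbs negligible errors.

*Claim. On $\Omega_0$, let $s,t\in[\ell,T]$, $x\ge y$ and $|(x,y)-(X_s,R_s)|\le\eta$. Every derivative $\partial u$ of order two or three in $(x,y)$, involving exactly the names in $S$, satisfies*
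$$|\partial u(t,x,y)|\lesssim w_S\,\omega(t)\sum_{i\in S}\frac1{d_i+\eta}.\tag{9}$$
*Moreover,*
$$|\partial_{y_i}u(t,x,y)|\lesssim w_{\{i\}}\,\eta\,\omega(t)\qquad\text{if }d_i=0.\tag{10}$$

Choose $s',t'\in\mathcal T$ with $|s-s'|\le\lambda$ and $\min(\lambda,T-t)\le t'-t\le2\lambda$. Put $m^\circ=R_{s'}\wedge(X_{s'}+f_{t'})$. We have $|f_t-f_{t'}|\le\sup_{t\le z\le t'}|\bar X_z-\bar X_t|$. So (4), for $X$ and $\bar X$, gives
$$|m-m^\circ|\le\delta/2\quad\text{outside a }\hat{\mathbb P}\text{-negligible event}.\tag{11}$$

Let $b\ge\eta$. The event $\{f^i_t\ge-2b\}$ is contained in the event that $\bar X^i-\bar X^i_t\ge-2b$ throughout $[t,t']$. Under $\hat{\mathbb P}$, the latter event is independent of $m^\circ$. Its probability is at most $\min(1,Cb/\sqrt{t'-t})$, by the formula for the minimum of Brownian motion with bounded drift. Hence
$$\hat{\mathbb E}\big[J_S(m^\circ)\,\mathbf 1\{f^i_t\ge-2b\}\big]\lesssim w_S\,b\,\omega(t).\tag{12}$$

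At fixed $x$ we have $\partial_{y_i}u=\hat{\mathbb E}[\partial_i\Gamma(m)(1-\mathbf 1_i)]$. So (11) and (12), with $b=\eta$, give (10).

Now put $b=d_i+\eta$. By (4), $b\lesssim1$. By (11), terms of form (I) have absolute value at most $2w_S\lesssim w_S\,\omega(t)/b$.

For a term of form (II), put
$$\Xi=\partial_I\Gamma(m^{(i)})\,\Pi,\qquad G(z)=\hat{\mathbb P}(d_i+\chi_i+z>0).$$
The term equals $\pm\hat{\mathbb E}[\Xi\,G^{(n+1)}(f^i_t)]$. The factor $\Xi$ does not depend on $\beta^i$. Also $G=1$ on $[-b,\infty)$, and $G=0$ on $(-\infty,-d_i-2\eta]$.

Let $\tau=(b\wedge1)^2\Lambda^{-2}$. Outside a $\hat{\mathbb P}$-negligible event, $\bar X^i$ moves by less than $b$ during $[t,t+\tau]$. If $t+\tau>T$, the term is therefore negligible.

Otherwise put $f^*=\min_{t+\tau\le z\le T}(\bar X^i_z-\bar X^i_t)$. Outside the same event, either $f^*=f^i_t$ or both exceed $-b$. So $G$ and its derivatives agree at these two points. Let $\mathsf g=(\beta^i_{t+\tau}-\beta^i_t)/\sqrt\tau$. This standard normal variable is independent of $(\Xi,\,f^*-\gamma_i\sqrt\tau\,\mathsf g)$. Gaussian integration by parts gives
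$$\hat{\mathbb E}\big[\Xi\,G^{(n+1)}(f^*)\big]=(\gamma_i\sqrt\tau)^{-n-1}\,\hat{\mathbb E}\big[\Xi\,\mathrm{He}_{n+1}(\mathsf g)\,G(f^*)\big],$$
where $\mathrm{He}_1(z)=z$ and $\mathrm{He}_2(z)=z^2-1$.

At negligible cost, restrict to $|\mathsf g|\le\Lambda$ and replace $G(f^*)$ by $G(f^i_t)$. Where $G(f_t^i)\ne0$ we have $f^i_t\ge-2b$, and (7) and (11) give $|\Xi|\le J_S(m^\circ)$. Since $\tau^{-1/2}\lesssim b^{-1}$, (12) yields
$$|\text{(II)}|\lesssim b^{-n-1}\,w_S\,b\,\omega(t)\lesssim w_S\,\omega(t)/b .$$
This proves the claim.

**Step 4: the boundary term.** Split $[\ell,T]$ at the points $T-2^j\eta^2$, $j\ge0$. This gives $O(\Lambda)$ intervals, and on each one $\omega\le C(\text{length}+\eta^2)^{-1/2}$. Apply (4) on each interval, and (5) on its translates. On $\Omega_0$ we obtain, for all $i$ and all $z\in[0,T-\ell]$,
$$\int_\ell^T\omega(t)\,|dR^i_t|\lesssim1,\qquad\int_{\ell+z}^T\frac{\omega(t)}{D^i_{t-z}+\eta}\,dt\lesssim1.\tag{13}$$

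The measure $dR^i$ is carried by $\{D^i=0\}$. So (10) and (13) show that the contribution of $\Omega_0$ to $|E_1|$ is $\lesssim\eta$. The contribution of its complement is negligible, by (8) and Cauchy–Schwarz.

**Step 5: the oscillating terms.** Fix $t$. Put $U^{ij}_s=u^{ij}(t,X_s,R_s)$, which is $\mathcal F_s$-measurable, and $s_n=(t-n\epsilon)\vee\ell$. Telescoping and conditioning give
$$\mathbb E[F^{ij}_tU^{ij}_t]=\mathbb E\big[\mathbb E[F^{ij}_t\mid\mathcal F_\ell]\,U^{ij}_\ell\big]+\sum_{n:\,s_n>\ell}\mathbb E\big[\mathbb E[F^{ij}_t\mid\mathcal F_{s_n}]\,(U^{ij}_{s_n}-U^{ij}_{s_{n+1}})\big].$$
By (M) and (2), $|\mathbb E[F^{ij}_t\mid\mathcal F_s]|\lesssim\epsilon/(\epsilon+t-s)$ outside a negligible event. By (8) and Cauchy–Schwarz, these exceptional events and $\Omega_0^c$ contribute negligibly. Up to a negligible error, therefore,
$$\sum_{i,j}\big|\mathbb E[F^{ij}_tU^{ij}_t]\big|\lesssim\frac{\epsilon}{\eta(\epsilon+t-\ell)}+\sum_{n:\,s_n>\ell}\frac1{n+1}\,\mathbb E\Big[\mathbf 1_{\Omega_0}\sum_{i,j}|U^{ij}_{s_n}-U^{ij}_{s_{n+1}}|\Big].\tag{14}$$

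On $\Omega_0$, the segment joining $(X_{s_n},R_{s_n})$ to $(X_{s_{n+1}},R_{s_{n+1}})$ lies in $\{x\ge y\}$ and has length at most $\eta/4$. Along it, $d_i+\eta\ge(D^i_{s_n}+\eta)/2$. Apply the mean value theorem and (9). Each set $S$ arises boundedly many times, so
$$\sum_{i,j}|U^{ij}_{s_n}-U^{ij}_{s_{n+1}}|\lesssim\eta\sum_Sw_S\sum_{i\in S}\frac{\omega(t)}{D^i_{t-n\epsilon}+\eta}.$$
By (13), the integral of the right side over $t\in[\ell+n\epsilon,T]$ is $\lesssim\eta$. Integrating (14) gives
$$|E_2|\lesssim\frac\epsilon\eta\log(1+T/\epsilon)+\eta\sum_{0\le n\le T/\epsilon}\frac1{n+1}\lesssim\sqrt\epsilon .$$
This proves part 2.

For part 1, use $u(t,x)=\hat{\mathbb E}\Gamma(x+\bar X_\ell-\bar X_t)$ on $[0,\ell]$. It solves $\partial_tu+\bar{\mathcal L}u=0$. The absolute values of all its spatial derivatives of orders one to three have sum $\lesssim1$. Itô's formula produces only a term of type $E_2$. Repeat Step 5 with initial time $0$. Now (4) directly gives $\sum_{i,j}|U^{ij}_{s_n}-U^{ij}_{s_{n+1}}|\lesssim\eta$ on $\Omega_0$, and the result follows. ∎

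## 5. Proof of Theorem B

The next lemma turns the distribution function of the loss into the expectation of a regular function.

**Lemma 5.** *Let $y_i\in\mathbb R$, $1\lesssim\alpha_i\lesssim1$ and $1\lesssim\varsigma_i\lesssim1$. Define*
$$\Psi(z,m)=\frac1N\sum_{i\le N}\Phi\Big(\frac{m_i+y_i+\alpha_iz}{\varsigma_i}\Big)+e^{-\Lambda}z .$$
*For a standard normal $\zeta$, the function $\Gamma_x(m)=\mathbb P(\Psi(\zeta,m)\le x)$ is regular, uniformly in $x\in\mathbb R$ and $(y_i)$.*

*Proof.* We have $\Gamma_x=\Phi\circ q$, where $q(m)$ is the unique solution of $\Psi(q,m)=x$. It is smooth by the implicit function theorem. Put
$$u_i=\frac{m_i+y_i+\alpha_iq(m)}{\varsigma_i},\qquad\Sigma=\frac1N\sum_i\big(\varphi(u_i)+e^{-\Lambda}\big),\qquad\pi_i=\frac{\varphi(u_i)+e^{-\Lambda}}{N\Sigma}.$$
Then $\sum_i\pi_i=1$. Considering $|u|\le\Lambda$ and $|u|>\Lambda$ separately gives
$$|\varphi'(u)|+|\varphi''(u)|\lesssim\varphi(u)+e^{-\Lambda}.\tag{15}$$
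At the point $(q(m),m)$, for derivatives of total order one to three, it follows that
$$\partial_z\Psi\gtrsim\Sigma,\qquad|\partial_z^n\Psi|\lesssim\Sigma,\qquad|\partial_z^n\partial_{m_i}^j\Psi|\lesssim\Sigma\,\pi_i\quad(j\ge1).$$
Derivatives involving two different coordinates of $m$ vanish.

We show by induction on the length of $I$, up to three, that
$$|\partial_Iq|\lesssim\prod_{i\in[I]}\pi_i .\tag{16}$$
Apply $\partial_I$ to $\Psi(q(m),m)=x$. One term is $\partial_z\Psi\,\partial_Iq$. Every other term has the form
$$(\partial_z^n\partial_{I_0}\Psi)\,\partial_{I_1}q\cdots\partial_{I_n}q,$$
where $I_0,\dots,I_n$ partition $I$, $I_0$ may be empty, and $I_1,\dots,I_n$ are shorter than $I$. Since $\pi_i\le1$, each such term is $\lesssim\Sigma\prod_{i\in[I]}\pi_i$ in absolute value. Dividing by $\partial_z\Psi$ proves (16). By the chain rule, $\partial_I\Gamma_x$ obeys the same bound.

In particular $\sum_i|\partial_iq|\lesssim1$, so each $u_i$ has Lipschitz constant $\lesssim1$ in the maximum norm. By (15), so do $\log(\varphi(u_i)+e^{-\Lambda})$, $\log\Sigma$ and $\log\pi_i$. Thus, for some $\delta\gtrsim1$, we have $\pi_i(m')\le2\pi_i(m)$ whenever $|m'-m|\le\delta$. It follows that $J_S(m)\lesssim\prod_{i\in S}\pi_i(m)$. These products sum to at most $3$. ∎

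Write $d_K$ for Kolmogorov distance. Call a random variable $U$ *good* if $d_K(U,1-\bar L_T)\lesssim\sqrt\epsilon$. We must show that $1-L_T^\epsilon$ is good.

Write $U\approx V$ if $\mathbb E|U-V|\le Ce^{-\Lambda}$. In that case $\mathbb P(|U-V|>e^{-\Lambda/2})\le Ce^{-\Lambda/2}$, and Lemma 2 gives
$$d_K(V,1-\bar L_T)\le d_K(U,1-\bar L_T)+C\epsilon .$$
So $\approx$ preserves goodness.

For $z\in\mathbb R^N$ put $\mathsf S(z)=N^{-1}\#\{i:z_i>0\}$. Since the names are conditionally i.i.d. and $N^{-1/2}\le e^{-\Lambda}$,
$$1-L^\epsilon_T\approx\mathsf S\Big(\min_{[0,T]}X\Big),\qquad1-\bar L_T\approx\mathsf S\Big(\min_{[0,T]}\bar X\Big).\tag{17}$$

Suppose next that $\zeta,\zeta_1,\dots,\zeta_N$ are independent standard normals, independent of random data $(m_i,y_i,\alpha_i,\varsigma_i)_{i\le N}$. The same variance bound, conditionally on $\zeta$ and the data, gives the first relation below. The second follows by conditioning on the data:
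$$\mathsf S\big((m_i+y_i+\alpha_i\zeta+\varsigma_i\zeta_i)_i\big)\approx\Psi(\zeta,m),\qquad\mathbb P(\Psi(\zeta,m)\le x)=\mathbb E\,\Gamma_x(m).\tag{18}$$

By tameness and (2), $\min_{i\le N}X^i_0\gtrsim1$ outside a negligible event. We can therefore choose $\ell\gtrsim1$, with $\ell\le T/2$, such that outside this event
$$\Lambda^{C_0}\sqrt{2\ell+\epsilon}<\tfrac12\min_{i\le N}X_0^i .$$
By (4), outside a negligible event, no coordinate of $X$ or $\bar X$ reaches zero by time $2\ell$. The same holds for the path that follows $X$ until $\ell$ and the increments of $\bar X$ afterwards.

Put $\tilde f=\bar X_{2\ell}-\bar X_\ell+f_{2\ell}$. Together with (17), this gives
$$1-\bar L_T\approx\mathsf S(\bar X_\ell+\tilde f),\qquad\mathsf S(X_\ell+\tilde f)\approx\mathsf S(X_\ell+f_\ell),\qquad\mathsf S(R_T)\approx1-L^\epsilon_T.\tag{19}$$

**Replacement on $[0,\ell]$.** We smooth with the limit noise on $[\ell,2\ell]$. Write $\tilde f^i=y_i+\alpha_i\zeta+\varsigma_i\zeta_i$, where
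$$\zeta=\frac{Z^0_{2\ell}-Z^0_\ell}{\sqrt\ell},\quad\zeta_i=\frac{\beta^i_{2\ell}-\beta^i_\ell}{\sqrt\ell},\quad\alpha_i=\rho_i\bar h(c_i)\sqrt\ell,\quad\varsigma_i=\gamma_i\sqrt\ell .$$
Then (18) applies with $m=X_\ell$ and with $m=\bar X_\ell$. By (N) and Lemma 5, $\Gamma_x$ is regular.

The increments of $(Z,\beta)$ after time $\ell$ are independent of $(\mathcal F_0,X_\ell,\bar X_\ell)$. Once they are fixed, $\Gamma_x$ is $\mathcal F_0$-measurable. Proposition 4(1) gives
$$d_K\big(\Psi(\zeta,X_\ell),\Psi(\zeta,\bar X_\ell)\big)\lesssim\sqrt\epsilon .$$
By (18) and (19), $\mathsf S(X_\ell+f_\ell)$ is good.

**Replacement on $[\ell,T]$.** We now smooth with the original noise on $[0,\ell]$. Let $V=(W^0-\rho_0B^0)/\sqrt{1-\rho_0^2}$. The Brownian motions $V,W^1,W^2,\dots$ are independent of $\mathcal B=\mathcal F_0\vee\sigma(B^0,B^1,\dots)$, and all the $H^i$ are $\mathcal B$-measurable. Redefine
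$$\zeta=\frac{V_\ell}{\sqrt\ell},\qquad\zeta_i=\frac{W^i_\ell}{\sqrt\ell},\qquad A_i=\frac1{\sqrt\ell}\int_0^\ell H^i_s\,ds,$$
$$\alpha_i=\rho_i\sqrt{1-\rho_0^2}\,A_i,\qquad\varsigma_i=\sqrt{1-\rho_i^2}\,A_i,\qquad y_i=X^i_\ell-\alpha_i\zeta-\varsigma_i\zeta_i .$$

Given $\mathcal B$, the variable $y_i$ depends on $V$ and $W^i$ only through Wiener integrals of $H^i-A_i/\sqrt\ell$ over $[0,\ell]$. This function is orthogonal to constants. Hence $(\zeta,\zeta_1,\dots,\zeta_N)$ is independent of
$$\big((y_i,A_i,c_i)_{i\le N},\ R_T-X_\ell,\ f_\ell\big).$$

On $\Omega_0$, (3) gives $A_i/(\bar h(c_i)\sqrt\ell)\in[\frac12,2]$. Truncate $A_i$ to this range in the definitions of $\alpha_i$ and $\varsigma_i$, leaving $y_i$ unchanged. The independence is preserved, and $X^i_\ell=y_i+\alpha_i\zeta+\varsigma_i\zeta_i$ still holds on $\Omega_0$.

By Lemma 5, the resulting $\Gamma_x$ is regular. It is also $\mathcal F_\ell$-measurable. Thus (18) and Proposition 4(2) give
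$$\mathsf S(X_\ell+f_\ell)\approx\Psi(\zeta,f_\ell),\qquad\Psi(\zeta,R_T-X_\ell)\approx\mathsf S(R_T),$$
$$d_K\big(\Psi(\zeta,f_\ell),\Psi(\zeta,R_T-X_\ell)\big)\lesssim\sqrt\epsilon .$$
So $\mathsf S(R_T)$ is good, and by (19) so is $1-L_T^\epsilon$. Since $\Lambda$ is a fixed power of $\log(1/\epsilon)$, Theorem B follows for small $\epsilon$. Increasing $C$ covers the remaining values. ∎

## 6. Proof of Proposition D

Condition on two types and the initial values, and rescale time so that $\epsilon=1$.

We use the Yamada–Watanabe uniqueness and comparison theorems [KS, Propositions 5.2.13 and 5.2.18]. If the drift is Lipschitz and the diffusion coefficient has a modulus $\varpi$ with $\int_{0+}\varpi^{-2}=\infty$, then solutions are pathwise unique, and solutions with the same noise preserve their initial order. Our condition on $g$ provides such a modulus, and also linear growth.

Let $\sigma^y,\sigma^z$ be two scalar solutions with the same noise, started at $y$ and $z$. Their difference keeps its sign and the drift is affine, so
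$$\mathbb E|\sigma^y_t-\sigma^z_t|=e^{-\kappa t}|y-z|.\tag{20}$$

**Part 1.** Let $Y=(\sigma^1,\sigma^2)$, with semigroup $P_t$, and let $\kappa_*=\kappa_1\wedge\kappa_2$. Equip $\mathbb R^2$ with the $\ell^1$ norm. By (20), $P_t$ contracts the Wasserstein distance $W_1$ by the factor $e^{-\kappa_*t}$. The contraction principle gives a unique invariant law $\pi$ with finite first moment, and $\sup_t\mathbb E|Y_t|<\infty$. The marginals of $\pi$ are the corresponding one-name invariant laws.

For bounded Lipschitz $\psi$,
$$|P_t\psi(y)-\pi(\psi)|\le Ce^{-\kappa_*t}(1+|y|).$$
Expanding the square and using the Markov property shows that $t^{-1}\int_0^t\psi(Y_s)ds\to\pi(\psi)$ in $L^2$. A bounded continuous function lies between bounded Lipschitz functions with arbitrarily close $\pi$-integrals. So the convergence holds in probability for bounded continuous $\psi$, which proves part 1.

**Part 2.** For one coordinate with a deterministic starting point, put $n(t)=\|\sigma_t-\theta\|_p$, $p\ge2$. Itô's formula and $g(y)^2\le C(1+|y|)$ give
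$$\frac d{dt}n^p\le-p\kappa n^p+Cv^2p^2(n^{p-2}+n^{p-1}).\tag{21}$$
The right side is negative when $n\ge C'p$. Hence $\sup_t\|Y^y_t\|_p\le C(p+|y|)$, uniformly in the types. By Fatou's lemma, $\pi$ has uniformly bounded moments of each order.

Let $\psi(y)$ be one of $h(y_1)$, $h(y_1)^2$ and $h(y_1)h(y_2)$. Each satisfies on $\mathbb R^2$ a condition of the form imposed on $h$. By Cauchy–Schwarz, Jensen's inequality (using $2\alpha\le1$) and (20),
$$\begin{aligned}|P_t\psi(y)-\pi(\psi)|&\le C\int\big(\mathbb E|Y^y_t-Y^z_t|\big)^\alpha\,\big\|(1+|Y^y_t|+|Y^z_t|)^C\big\|_2\,\pi(dz)\\&\le C'e^{-\alpha\kappa_*t}(1+|y|)^{C'}.\end{aligned}$$
Return to the original time scale. The Markov property, the moment bound and the tameness of $\sigma_0^1$ give
$$\big\|\mathbb E[\psi(\sigma^1_t,\sigma^2_t)\mid\mathcal F_s]-\pi(\psi)\big\|_p\le Cp^Ce^{-(t-s)/(C\epsilon)}.\tag{22}$$
This implies (M).

**Part 3.** Here $v$ is replaced by $\sqrt\epsilon\,v$. The bound (22) remains uniform, with $\pi$ now depending on $\epsilon$. Starting (21) at $\sigma_0=\theta$ gives $n(t)\le C_p\sqrt\epsilon$. Thus each central absolute moment of $\pi$ of order at least two is $O(\epsilon)$. The mean of $\pi$ is $(\theta_1,\theta_2)$.

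Taylor's formula gives $\pi(\psi)=\psi(\theta_1,\theta_2)+O(\epsilon)$. Since $\epsilon\le(1+T)\epsilon/(\epsilon+t-s)$, (M) follows. ∎

## 7. Proof of Theorem C

Proposition D gives (M). The stationary law is a Gamma law with mean one, so $a=1$ and $\bar h>0$. Thus (N) holds.

Consider one name, and put $A_t=\int_0^t\sigma_s\,ds$ and $\varrho=\rho\rho'\rho_0$. The martingale parts of $X$ and $\sqrt\epsilon\,\sigma$ both have bracket $A$, and their covariation is $\varrho A$. By time change and Lévy's characterization, there is a planar Brownian motion $(w,b)$, with unit variances and correlation $\varrho$, such that
$$X_t=x+w_{A_t}-\tfrac12A_t,\qquad A_T=T+\sqrt\epsilon\,b_{A_T}-\epsilon(\sigma_T-1).\tag{23}$$
The second identity is the integrated form of (1).

Let $\tau$ be the first zero of $x+w_u-u/2$. Its density is
$$\mathfrak p(u)=\frac{x}{\sqrt{2\pi u^3}}\,e^{-(x-u/2)^2/(2u)}.$$
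We have $\mathbb EL^\epsilon_T=\mathbb P(\tau\le A_T)$ and $\mathbb E\bar L_T=\mathbb P(\tau\le T)$. The process $b-\varrho w$ is independent of $w$. So, given $\tau=u$, the variable $b_\tau$ has the law of
$$G_u\sim\mathcal N\big(\varrho(u/2-x),\,(1-\varrho^2)u\big).$$

By (3), (M) and Gaussian tail bounds, the following hold outside an event of probability $O(\epsilon)$:

- $|A_T-T|\le\epsilon^{0.45}$;
- $|\sigma_T-1|\le\epsilon^{-0.1}$;
- $b$ oscillates by at most $\epsilon^{0.2}$ on $[T-\epsilon^{0.45},T+\epsilon^{0.45}]$.

Suppose they hold. If $|\tau-T|>\epsilon^{0.45}$, the conditions $\tau\le A_T$ and $\tau\le T$ are equivalent. Otherwise (23) gives $|A_T-T-\sqrt\epsilon\,b_\tau|\le2\epsilon^{0.7}$.

Hence, up to $o(1)$, the quantity $\epsilon^{-1/2}(\mathbb EL^\epsilon_T-\mathbb E\bar L_T)$ lies between the two integrals
$$\int_{|z|\le\epsilon^{-0.05}}\mathfrak p(T+\sqrt\epsilon z)\Big[\mathbb P\big(z\le G_{T+\sqrt\epsilon z}\pm2\epsilon^{0.2}\big)-\mathbf 1_{\{z\le0\}}\Big]dz .$$
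The integrands are bounded in absolute value by $Ce^{-z^2/C}$. Both integrals therefore converge to
$$\mathfrak p(T)\int_{\mathbb R}\big[\mathbb P(z\le G_T)-\mathbf 1_{\{z\le0\}}\big]dz=\mathfrak p(T)\,\mathbb EG_T=\varrho\Big(\frac T2-x\Big)\mathfrak p(T).\qquad∎$$
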